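\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A Gauge Hierarchy Stable to All Orders in $SO(10)\times SU(5)\times SU(5)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $SO(10)\times SU(5)$ models a $Z_2$ symmetry is known to protect the Dimopoulos--Wilczek form of the expectation values to all orders, but the mass of the light Higgs doublets is only postponed to a finite order. Here that mass is removed to all orders in a four-dimensional $SO(10)\times SU(5)\times SU(5)$ model. The families lie in spinors of $SO(10)$, and only level-one representations are used. For a generic superpotential the model has a vacuum with exactly the MSSM spectrum and an unbroken $Z_4^R$, which also forbids dimension-five proton decay. It is further shown that the third factor is necessary. In $SO(10)\times SU(5)$, $SO(10)\times SO(10)$ and similar groups, with the families in spinors, the MSSM spectrum, Majorana neutrinos and no Fayet--Iliopoulos term, no choice of Higgs representations and global symmetries keeps the doublets massless to all orders.
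\end{abstract}

\section{Introduction}

Supersymmetric unification accounts for the measured gauge couplings, and $SO(10)$ accounts in addition for the structure of a family. Neither explains why two Higgs doublets are light. An explanation has to survive every operator that the symmetries allow, since even an operator containing many GUT-scale expectation values (VEVs) can give a $\mu$ term far above the weak scale.

Barbieri, Dvali and Strumia$^1$ noticed that the Dimopoulos--Wilczek (DW) mechanism$^2$ can be carried out in product groups with bifundamental Higgs fields. Unlike adjoints, these can occur at level one in the heterotic string.$^3$ Barr$^4$ proved that a $Z_2$ symmetry keeps the zeros of the DW form to all orders, both in $SU(5)\times SU(5)$ and in $SO(10)\times SU(5)$, where each family is a single spinor. In those models, however, the direct mass term of the doublets is controlled by a second, broken, symmetry $Z_n$, and it reappears at an order fixed by $n$. Higgsino-mediated proton decay also remains.

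Witten$^5$ and Dine, Nir and Shadmi$^6$ showed that a discrete symmetry, combined with a hypercharge rotation in one factor, can remain unbroken and forbid the $\mu$ term outright. Their models then need either extra light fields or families that are divided between the factors. All-orders protection is also possible in $SO(10)$ with an anomalous $U(1)$ and a Fayet--Iliopoulos term,$^7$ but with adjoint Higgs fields. It is possible in $SU(5)\times U(3)$,$^8$ but without automatic unification of couplings.

From the low-energy point of view the natural symmetry is the $Z_4^R$ under which quarks and leptons have charge 1 and the Higgs doublets charge 0.$^9$ It is compatible with $SO(10)$, and it has been obtained from extra dimensions.$^{10}$ In four dimensions it faces no-go theorems that go back to Goodman and Witten.$^{11}$ Fallbacher, Ratz and Vaudrevange$^{12}$ proved that an unbroken $R$ symmetry in a simple group leaves massless exotics. Chen, Liu, Ratz and Stewart$^{13}$ have recently given a formally verified proof for any gauge group, provided that the symmetry commutes with $SU(5)$. Harigaya, Ibe and Suzuki$^{14}$ argued from anomalies that the same conclusion holds for all product groups with automatic coupling unification.

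In this paper we determine how many simple factors are needed to protect the hierarchy to all orders while keeping the families in spinors of $SO(10)$. In Section 2 we show that three are enough. The model given there has no adjoint Higgs fields and no light exotics, and it is a counterexample to the general claim of Ref.~14. In Section 3 we show that two are not enough, whatever the Higgs sector, and without assuming that the symmetry commutes with $SU(5)$. Throughout, the theory is weakly coupled and has finitely many fields, and ``all orders'' refers to perturbation theory and to the expansion in VEVs.

\section{The Hierarchy in $SO(10)\times SU(5)\times SU(5)$}

Take the gauge group $G=SO(10)\times SU(5)'\times SU(5)''$, where $SO(10)$ always means its spin cover. Impose a $Z_4^R$ under which $\theta$ has charge 1 and the superpotential $W$ has charge 2. The fields are listed in Table 1. We also impose a $Z_2$ under which only the three families $\psi$ are odd, so that they do not mix with the other fields. No other restriction is placed on $W$.

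\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Fields & Representation & $Z_4^R$ charges\\
\hline
$\psi$ & $(16,1,1)$ & $1,1,1$\\
$H'_1,H'_2$ & $(10,\overline5,1)$ & $2,3$\\
$H''_1,H''_2$ & $(10,1,\overline5)$ & $2,1$\\
$C,\overline C$ & $(16,1,1),\ (\overline{16},1,1)$ & $0,0$\\
$h$ & $(10,1,1)$ & $0$\\
$B$ & $(1,5,5)$ & $1,2,2,3$\\
$\Phi$ & $(1,\overline5,5)$ & $3$\\
$A'$ & $(1,10,1)$ & $1,1$\\
$A''$ & $(1,1,\overline{10})$ & $1,1$\\
$f'$ & $(1,5,1)$ & $0,0,3$\\
$f''$ & $(1,1,\overline5)$ & $0,0,3$\\
$S_1,S_2,S_3$ & $(1,1,1)$ & $2,2,2$\\
\hline
\end{tabular}
\caption{The chiral superfields. There is one multiplet for each charge listed.}
\end{table}

The gauge anomalies cancel. For $SU(5)'$ the fields $H',B,\Phi,A',f'$ contribute $-20+20-5+2+3=0$. For $SU(5)''$ the fields $H'',B,\Phi,A'',f''$ contribute $-20+20+5-2-3=0$.

Under $SU(5)\times U(1)_X\subset SO(10)$ one has $10=5_2+\overline5_{-2}$ and $16=1_{-5}+10_{-1}+\overline5_3$. Let $E$ be the $10\times5$ matrix whose orthonormal columns span the $5_2$. Consider the VEVs
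\begin{equation}
\langle H'_1\rangle=a'_1E\,{\rm diag}(1,1,1,0,0),\qquad
\langle H'_2\rangle=a'_2E\,{\rm diag}(0,0,0,1,1),
\label{vev}
\end{equation}
the same with double primes, and VEVs $s$ and $\bar s$ for the $SU(5)$ singlets in $C$ and $\overline C$. All six numbers are non-zero. These are the DW forms of Ref.~4, with one copy for each $SU(5)$ but without the conjugate fields. Chiral VEVs of this kind were considered for $SU(5)\times SU(5)$ in Ref.~6.

A gauge transformation that preserves these VEVs must be block diagonal and the same in all three factors. The unbroken gauge group is therefore the Standard Model group inside the diagonal $SU(5)$. Its three couplings are equal at tree level, with $\alpha^{-1}=\alpha_{10}^{-1}+\alpha'^{-1}+\alpha''^{-1}$.

The $D$ terms vanish if
\begin{equation}
|a'_1|=|a'_2|\equiv a',\qquad |a''_1|=|a''_2|\equiv a'',\qquad |s|^2-|\bar s|^2=2(a'^2+a''^2).
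\label{dflat}
\end{equation}
Any six non-zero values can be brought to this form by a complexified gauge transformation. The hypercharges of $SU(5)'$ and $SU(5)''$ take care of the first two conditions. Under $U(1)_X$ one has $a\to\lambda^2a$, $s\to\lambda^{-5}s$ and $\bar s\to\lambda^5\bar s$. The difference of the two sides of the third condition is then monotonic in $\lambda>0$ and takes all real values. Corrections to the K\"ahler potential only change which point of the complexified orbit is $D$-flat.$^{15}$

The VEVs also preserve an $R$ symmetry. Let $g$ be the generator of $Z_4^R$ combined with the gauge transformation $(1,y,y^{-1})$, where
\begin{equation}
y={\rm diag}(-1,-1,-1,-i,-i)\in SU(5).
\end{equation}
Then $H'_I\to i^{R}H'_Iy^{-1}$ and $H''_I\to i^{R}H''_Iy$, which leaves the VEVs unchanged. From now on ``charge'' means the charge under $g$. The $Z_2$ of Ref.~4 is contained in this symmetry, since the square of the global generator changes the signs of $H'_2$ and $H''_2$ but not those of $H'_1$ and $H''_1$.

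To find the charges of all components, write $c=(3,1)_{-1/3}$, $d=(1,2)_{1/2}$ and $T=c+d$. Record a state of charge $n$ by a factor $x^n$, with $x^4=1$. The fundamentals of $SU(5)'$ and $SU(5)''$ become $x^2T'$ and $x^2T''$, where
\begin{equation}
T'=c+xd,\qquad T''=c+x^{-1}d .
\end{equation}
With $p=2+x+x^3$, the fields other than $\psi$ are
\begin{equation}
\begin{aligned}
H',H'':&\quad (T+\overline T)\big[(1+x)\overline{T'}+(1+x^3)\overline{T''}\,\big]=p\,(T+\overline T)\overline T,\\
B,\Phi:&\quad x^2p\,T'T''+x^3\,\overline{T'}\,T'',\\
A',A'':&\quad 2x\,(\wedge^2T'+\wedge^2\overline{T''}),\\
f',f'':&\quad (x+2x^2)(T'+\overline{T''}),\\
C,\overline C,h,S_k:&\quad 2+\wedge^2T+\wedge^2\overline T+2(T+\overline T)+3x^2 .
\end{aligned}
\label{content}
\end{equation}
The 81 components eaten by the gauge multiplets are
\begin{equation}
2(8,1)_0+2(1,3)_0+3(1,1)_0+(1+x+x^3)(c\bar d+\bar cd)+\wedge^2T+\wedge^2\overline T .
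\label{eaten}
\end{equation}
Subtracting these from the 440 components in Eq.~(\ref{content}) leaves the 359 components in Table 2.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
$r$ & $(n_0,n_1,n_2,n_3)$ for $r$ & $(\bar n_0,\bar n_1,\bar n_2,\bar n_3)$ for $\bar r$\\
\hline
$(8,1)_0$ & $(0,1,0,2)$ & self-conjugate\\
$(1,3)_0$ & $(0,2,0,1)$ & self-conjugate\\
$(1,1)_0$ & $(3,3,3,3)$ & self-conjugate\\
$(3,2)_{-5/6}$ & $(1,0,1,0)$ & $(1,0,1,0)$\\
$(6,1)_{-2/3}$ & $(0,1,2,1)$ & $(2,1,0,1)$\\
$(1,3)_1$ & $(0,1,2,1)$ & $(2,1,0,1)$\\
$(\overline3,1)_{-2/3}$ & $(0,3,2,1)$ & $(2,3,0,1)$\\
$(1,1)_1$ & $(0,1,2,3)$ & $(2,1,0,3)$\\
$(3,2)_{1/6}$ & $(2,2,4,2)$ & $(4,2,2,2)$\\
$(3,1)_{-1/3}$ & $(2,1,2,0)$ & $(2,1,2,0)$\\
$(1,2)_{1/2}$ & $(2,0,1,2)$ & $(2,0,1,2)$\\
\hline
\end{tabular}
\caption{The number $n_k$ of uneaten multiplets of charge $k$, excluding $\psi$.}
\end{table}

Consider first the $F$ terms. The $F$ term of a component can be non-zero only if that component is a Standard Model singlet of charge 2. The only such components are the three $S_k$. Thus no operator of any order disturbs the zeros in Eq.~(\ref{vev}). There remain three equations for the three gauge-invariant combinations of the six VEVs. They are solved, for example, with
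\begin{equation}
W_0=S_1(C\overline C-m_1^2)
+S_2\Big(\frac{H_1'^3H_2'^2CC}{M^5}-m_2^2\Big)
+S_3\Big(\frac{H_1''^3H_2''^2CC}{M^5}-m_3^2\Big).
\label{w0}
\end{equation}
Here the five $SU(5)$ indices are contracted with an $\epsilon$ symbol, and the five $SO(10)$ vector indices with $C\Gamma_{abcde}C$. This fixes $s\bar s$, $a_1'^3a_2'^2s^2$ and $a_1''^3a_2''^2s^2$ at non-zero values.

Consider next the masses. A mass term must have charge 2, so it joins charge 0 to charge 2, 1 to 1, or 3 to 3. All multiplets in a row of Table 2 can be made massive if
\begin{equation}
n_0=\bar n_2,\qquad n_2=\bar n_0,\qquad n_1=\bar n_1,\qquad n_3=\bar n_3 .
\end{equation}
This holds in every row but the last. In the last row two doublets of charge 0 share a single partner of charge 2, for each sign of the hypercharge. Exactly one pair $H_u,H_d$ of charge 0 is left over. In $\psi$, the righthanded neutrinos get mass from $\psi\psi\overline C\,\overline C$, and the quarks and leptons are chiral.

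It remains to show that the masses allowed by the unbroken symmetry really arise from $G$-invariant operators. This follows from a general fact, close to Luna's slice theorem,$^{16}$ which will also be needed in Section 3. Let $\Gamma$ be a compact group of global symmetries that commutes with $G$, acts linearly on the field space $V$, and multiplies $W$ by a phase $w$. Let $v\in V$ be orthogonal to its orbit under the complexification of $G\times\Gamma$. For finite $\Gamma$ this is just $D$-flatness. Let $\Lambda\subset G\times\Gamma$ be the group that leaves $v$ fixed.

\medskip\noindent
{\bf Lemma.} {\it Let $q$ be a quadratic form in the fields normal to the orbit of $v$ that transforms under $\Lambda$ as $W$ does. Then there is a polynomial $\delta W$, allowed by $G\times\Gamma$, whose expansion about $v$ begins with $q$.}
\medskip

To prove this, recall that the complexified orbit $\cal O$ of such a point is a smooth closed subvariety of $V$, and that the stabilizer of $v$ in the complexified group is the complexification of $\Lambda$.$^{15}$ Assign to the point $kv$ of $\cal O$ the form $w(k)\,q\circ k^{-1}$. This is well defined because of the way $q$ transforms under $\Lambda$. It gives an algebraic section of the symmetric square of the conormal bundle of $\cal O$. If $I$ is the ideal of $\cal O$, the space of such sections is $I^2/I^3$, so the section is represented by some polynomial $P\in I^2$. For each $k$ in $G\times\Gamma$ the polynomial $w(k)^{-1}P(k\phi)$ represents the same section. Its average over this compact group is the required $\delta W$.

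Adding such a $\delta W$ to Eq.~(\ref{w0}) does not move the vacuum, and it turns the mass matrix into any $\Lambda$-symmetric one we choose. So there is a polynomial superpotential, of some degree $D_0$, for which the massless spectrum is exactly that of the MSSM.

No tuning is involved. The Jacobian of the three $F$-term equations is the mass matrix between the $S_k$ and the three neutral singlets, which is non-singular. By the implicit function theorem, a small change of $W$ by allowed terms of any degree only shifts the six VEVs. It cannot lower the rank of the mass matrix, and the symmetry prevents the rank from rising.

Now fix any degree $D\ge D_0$. The superpotentials of degree at most $D$ that have such a vacuum are defined by polynomial equations and inequations in the coefficients and the six VEVs. By Chevalley's theorem they form a constructible set. This set has an interior point, so it contains the complement of a proper algebraic subset. We have therefore proved the following.

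\medskip\noindent
{\it For generic coefficients of all allowed operators up to any degree $D\ge D_0$, the model has a supersymmetric vacuum with unbroken $Z_4^R$ whose massless spectrum is exactly that of the MSSM.}
\medskip

In this vacuum the quarks and leptons have charge 1 and the Higgs doublets have charge 0. The operators $H_uH_d$, $QQQL$ and $u^cu^cd^ce^c$ have charge 0, and the renormalizable operators that violate baryon or lepton number have odd charge. All of them are absent from $W$ to all orders. Also $\langle W\rangle=0$, so the vacuum persists in supergravity. As usual,$^9$ a $\mu$ term proportional to the gravitino mass can arise once supersymmetry is broken.

The doublets of charge 0 come from $h$, $C$ and $\overline C$, and for generic masses both light doublets have a component in $h$. The renormalizable coupling $\psi\psi h$ then gives all four Dirac mass matrices, as in $SO(10)$.

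Like the low-energy $Z_4^R$, the symmetry is anomalous, and instantons break it to matter parity. Counting the gauginos first and then the fields in the order of Table 1, the charges of the zero modes of one instanton add up to
\begin{equation}
\begin{aligned}
SO(10):&\quad 16+0+30+10-8-2=46,\\
SU(5)':&\quad 10+30+20+10+0+0=70,\\
SU(5)'':&\quad 10+10+20+10+0+0=50 .
\end{aligned}
\end{equation}
All three equal 2 modulo 4. The mixed gauge anomalies are thus universal, and a single Green--Schwarz axion with level-one couplings cancels them.

There is no conflict with Refs.~12 and 13, because $g$ does not commute with the diagonal $SU(5)$. The argument of Ref.~14 matches anomalies separately in the Higgs sector and in the GUT-breaking sector. That requires the gauge transformation contained in $g$ to be anomaly-free in each sector by itself. Here the fields $f'$ and $f''$ have gauge anomalies $3$ and $-3$, which are cancelled only by the other fields. Only the total anomalies must match, and they do: the low-energy instantons carry charge $6$ for $SU(3)$ and $4-2=2$ for $SU(2)$.

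The result concerns the stability of the hierarchy, and does not include a fit of fermion masses or threshold corrections. We have not determined the smallest $D_0$. Some masses come from cubic terms such as $BH'H''$, but others come from terms of high dimension such as $H'_1H_2'^4CC$. The scale suppressing these should therefore lie near the unification scale, as it does in Ref.~4.

\section{$SO(10)\times SU(5)$ and $SO(10)\times SO(10)$}

It is natural to ask whether one of the two $SU(5)$ factors could be dispensed with, perhaps by using larger representations or a more elaborate symmetry. We now show that it cannot. The assumptions are as follows.

\begin{enumerate}
\item[(a)] The gauge group is $SO(10)\times G'$, with $G'$ compact and connected, no gauge anomalies and no Fayet--Iliopoulos term. The Standard Model lies in the diagonal of the usual $SU(5)\subset SO(10)$ and an $SU(5)'\subset G'$. Under $SU(5)'$ the adjoint of $G'$ contains no multiplet with a zero weight, apart from singlets and the 24 of $SU(5)'$ itself.
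\item[(b)] There is a supersymmetric vacuum $v$ whose massless spectrum is that of the MSSM.
\item[(c)] Under the unbroken group $\Lambda$ the quarks and leptons transform as parts of three identical $(16,1)$ multiplets. The usual Yukawa couplings and the neutrino mass operator $(LH_u)^2$ are allowed by $\Lambda$.
\end{enumerate}

Assumption (a) covers the usual embeddings in $SU(N)$, $SO(N)$, $E_6$, $E_7$ and $E_8$, together with any further factors in which the Standard Model is not embedded. The word ``identical'' in (c) costs little, since an unbroken symmetry that distinguished the families would forbid the observed quark mixing. The Higgs representations are arbitrary. The global group $\Gamma$ is any compact group as in the Lemma, discrete or continuous, $R$ or non-$R$, anomalous or not.

\medskip\noindent
{\it Under these assumptions there is a polynomial, allowed by all the symmetries, that leaves $v$ a vacuum and gives mass to the Higgs doublets.}
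\medskip

The Lemma applies here even if $\Gamma$ is continuous. A generator of $\Gamma$ moves $v$ along a flat direction that is a Standard Model singlet, and by (b) this must be a gauge direction. Hence $D$-flatness gives the required orthogonality. It is therefore enough to show that $\Lambda$ allows the term $H_uH_d$.

Let $g\in\Lambda$ multiply $W$ by $w$. Since $g$ preserves the chiral light spectrum, it acts on the Standard Model group by an inner automorphism. After multiplying $g$ by a Standard Model transformation we may assume that it commutes with that group. Let $\eta_u$ and $\eta_d$ be its phases on $H_u$ and $H_d$. We shall show that $\eta_u\eta_d=w=1$.

The centralizer of a torus in a compact connected group is connected. By (a), the centralizer in $G'$ of the maximal torus of $SU(5)'$ is therefore generated by that torus and by elements commuting with $SU(5)'$. The same is true in $SO(10)$. The only elements of the torus that commute with $SU(3)\times SU(2)$ are hypercharge rotations. Removing the one in $SO(10)$ by a Standard Model transformation, we obtain
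\begin{equation}
g=\xi^X\,y\,\gamma,\qquad y={\rm diag}(y_c,y_c,y_c,y_w,y_w)\in SU(5)',
\label{gform}
\end{equation}
where $\xi$ is a phase and $\gamma$ commutes with $SO(10)\times SU(5)'$. Put $z=y_w/y_c$.

The first step is anomaly matching, as in Ref.~14, but applied to the whole theory. For a Cartan generator $\tau$ of the Standard Model with integer eigenvalues, define
\begin{equation}
{\cal A}(\tau)=\prod_n\big(\det g|_{F_n}\big)^{n^2},
\end{equation}
where $F_n$ is the space of fermions with $\tau=n$. Masses pair $F_n$ with $F_{-n}$ and are invariant under $g$, so massive fermions drop out. Take $\tau_1={\rm diag}(0,0,0,1,-1)$ and $\tau_2={\rm diag}(1,0,0,-1,0)$, which are conjugate in $SU(5)$.

In the full theory $\xi^X\gamma$ commutes with the diagonal $SU(5)$, and so contributes equally to ${\cal A}(\tau_1)$ and ${\cal A}(\tau_2)$. The factor $y$ contributes 1, because ${\rm Tr}\,Y'\tau^2=0$ in a theory without gauge anomalies. Thus ${\cal A}(\tau_1)={\cal A}(\tau_2)$. Among the light fields the families contribute equally to both sides. The Higgsinos and gauginos give
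\begin{equation}
(\eta_u\eta_d/w)^2\,w^4=(\eta_u\eta_d/w)\,w^3 ,
\end{equation}
and therefore $\eta_u\eta_d=1$.

Let $m$ be the phase of $\gamma$ on the families. The couplings in (c) require
\begin{equation}
m^2\xi^{-2}\eta_u=m^2\xi^2\eta_d=m^2\xi^6\eta_u^2=w .
\label{yuk}
\end{equation}
These give $\eta_u=\xi^{-8}$ and $\eta_d=\xi^{-12}$, so $\xi^{20}=1$. Then $\xi^X$ is the product of an element of the center of $SO(10)$ and an element of the center of $SU(5)$. The first can be absorbed into $\gamma$, and the second removed by a hypercharge rotation. We may thus set $\xi=1$, and Eq.~(\ref{yuk}) becomes $\eta_u=\eta_d=1$ and $m^2=w$. It remains to exclude $w\ne1$.

The second step uses an index of the kind introduced in Ref.~11. Let $\chi$ be the character of the chiral superfields minus that of the adjoint of the gauge group. For $t={\rm diag}(t_1,\dots,t_5)$ in the diagonal $SU(5)$ define
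\begin{equation}
J(t)=\chi(gt)-w\,\overline{\chi(gt)} .
\end{equation}
The eaten fields cancel against the broken generators in $\chi$. The massive chiral fields cancel in $J$. Using $c=t_1+t_2+t_3$ and $d=t_4+t_5$ now for characters, we find
\begin{equation}
J(t)=(1-w)(d+\bar d-c\bar c-d\bar d+1)+3m\,(\chi_{16}-\overline{\chi}_{16}).
\label{J}
\end{equation}
On the other hand, $J$ depends only on the conjugacy class of $t$ in $SO(10)$ and that of $yt$ in $SU(5)'$.

Let $\zeta^2=z$, let $u$ and $q$ be arbitrary phases, and take
\begin{equation}
t={\rm diag}\big(1,\ \zeta u,\ \zeta/u,\ q/\zeta,\ 1/(\zeta q)\big).
\end{equation}
Then $yt=y_c\,{\rm diag}(1,\zeta u,\zeta/u,\zeta q,\zeta/q)$, and exchanging $u$ and $q$ merely permutes its entries. The same exchange acts on $t$ by reversing four angles and permuting them. This is an element of the Weyl group of $SO(10)$. Hence both $J$ and $\chi_{16}$ are symmetric in $u$ and $q$. With $U=u+1/u$ and $Q=q+1/q$, the first term of Eq.~(\ref{J}) is
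\begin{equation}
(1-w)\big[(\zeta+\zeta^{-1})(Q-U)-U^2-Q^2\big].
\end{equation}
This is symmetric only if $w=1$ or $z=-1$. It is here that the larger Weyl group of $SO(10)$ matters.

Suppose then that $w\neq1$, so that $z=-1$. The element $g^2$ has $z=1$, and the same argument applied to it gives $w^2=1$. One case is left:
\begin{equation}
w=-1,\qquad m=\pm i,\qquad y={\rm diag}(1,1,1,-1,-1),
\end{equation}
where a central element of $SU(5)'$ has been absorbed into $\gamma$. This is a $Z_4^R$ whose gauge part is the order-two rotation that accompanies the $Z_2$ of Ref.~4. It is excluded by the integrality of multiplicities, which is the third step.

Let $\chi^\pm$ be the parts of $\chi$ on which $\gamma=\pm1$, and put $\Delta=\chi^+-\overline{\chi^-}$. This is an integer combination of characters of $SU(5)\times SU(5)'$. Let $\Delta_e$ and $\Delta_o$ be its parts that are even and odd under $y$, restricted to the diagonal torus. Then $\Delta_e-\overline\Delta_o$ counts the states with $g=1$ minus the conjugates of those with $g=-1$. The massive states cancel, and the families do not contribute, so
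\begin{equation}
\Delta_e-\overline\Delta_o=d+\bar d-c\bar c-d\bar d+1 .
\label{delta}
\end{equation}

Let $\cal S$ be the ring of symmetric Laurent polynomials in the $t_i$ with integer coefficients and $t_1\cdots t_5=1$. It is generated by the elementary symmetric functions $e_1,\dots,e_4$, and it contains both $T=c+d$ and $r=\Delta_e+\Delta_o$. Since $c\bar c+d\bar d=T\overline T-T\bar d-\overline Td+2d\bar d$, Eq.~(\ref{delta}) can be written
\begin{equation}
2d\bar d=(1-T\overline T-r)+Z+\overline Z,\qquad Z=(1+\overline T)d+\Delta_o .
\label{twodd}
\end{equation}

Two facts are needed modulo 2. The first is that taking the $y$-odd part of a character of $SU(5)'$ is the same, modulo 2, as applying the derivation $\partial=t_4\,\partial/\partial t_4+t_5\,\partial/\partial t_5$. The $\partial e_k$ are congruent to $d$, $cd$, $\bar c\bar d$ and $\bar d$. By the chain rule, therefore,
\begin{equation}
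Z=\alpha_1d+\alpha_2\,cd+\alpha_3\,\bar c\bar d+\alpha_4\bar d+2k,\qquad \alpha_i\in{\cal S},
\label{Z}
\end{equation}
where $k$ is an integer combination of Standard Model characters.

The second fact is that $1,\partial e_1,\dots,\partial e_4$ are linearly independent over $\cal S$ modulo 2. To see this, note that $\partial e_k=P_k(t_4)+P_k(t_5)$, where
\[
P_k(\lambda)=e_{k-1}\lambda-e_{k-2}\lambda^2+\dots\pm\lambda^k .
\]
A linear relation would read $P(t_4)+P(t_5)\equiv\rho$, where $\rho\in\cal S$ and $P$ is a combination of the $P_k$ with coefficients in $\cal S$. Permuting the variables gives $P(t_i)+P(t_j)\equiv\rho$ for all $i\ne j$, so the five values $P(t_i)$ are congruent. But $P$ has degree at most four, and Laurent polynomials modulo 2 form an integral domain. Hence $P$ is constant, and so zero. As the $P_k$ have distinct degrees and leading coefficients $\pm1$, all coefficients in the relation are even.

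Substituting Eq.~(\ref{Z}) into Eq.~(\ref{twodd}) gives
\begin{equation}
2(d\bar d-k-\bar k)=r'+\beta_1d+\beta_2\,cd+\bar\beta_2\,\bar c\bar d+\bar\beta_1\bar d ,
\end{equation}
with $r'=1-T\overline T-r$, $\beta_1=\alpha_1+\bar\alpha_4$ and $\beta_2=\alpha_2+\bar\alpha_3$. By the independence just proved, $r'$, $\beta_1$ and $\beta_2$ are even. Dividing by 2 we get
\begin{equation}
d\bar d=r''+n+\bar n,
\end{equation}
where $r''\in\cal S$ and $n$ is an integer combination of Standard Model characters.

Finally set $t={\rm diag}(1,u,1/u,q,1/q)$. This element is conjugate to its inverse within $SU(3)\times SU(2)$, so $n=\bar n$ there. It follows that
\begin{equation}
q^2+q^{-2}\equiv r''\pmod 2 .
\end{equation}
The right side is symmetric in $u$ and $q$ and the left side is not. This contradiction shows that $w=1=\eta_u\eta_d$ for every element of $\Lambda$. The term $H_uH_d$ is therefore allowed by $\Lambda$, and by the Lemma it is generated.

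The finite order at which the doublet mass appears in the $SO(10)\times SU(5)$ model of Ref.~4 is thus unavoidable. Larger symmetries can raise that order, but cannot remove the mass. Models with a Fayet--Iliopoulos term$^7$ escape this conclusion because their vacua need not lie on closed orbits. Without such a term, and with the standard embeddings, three simple factors are necessary and sufficient for a hierarchy that is stable to all orders with the families in spinors of $SO(10)$.

\section*{References}

\begin{enumerate}
\item R. Barbieri, G. Dvali and A. Strumia, Phys. Lett. {\bf B333}, 79 (1994).
\item S. Dimopoulos and F. Wilczek, NSF-ITP-82-07 (1981).
\item K.R. Dienes, Phys. Rep. {\bf 287}, 447 (1997).
\item S.M. Barr, hep-ph/9607359.
\item E. Witten, hep-ph/0201018.
\item M. Dine, Y. Nir and Y. Shadmi, hep-ph/0206268.
\item N. Maekawa, hep-ph/0104200; K.S. Babu, J.C. Pati and Z. Tavartkiladze, arXiv:1003.2625.
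\item K.-I. Izawa and T. Yanagida, Prog. Theor. Phys. {\bf 97}, 913 (1997).
\item K.S. Babu, I. Gogoladze and K. Wang, Nucl. Phys. {\bf B660}, 322 (2003); H.M. Lee, S. Raby, M. Ratz, G.G. Ross, R. Schieren, K. Schmidt-Hoberg and P.K.S. Vaudrevange, Phys. Lett. {\bf B694}, 491 (2011).
\item R. Kappl, B. Petersen, S. Raby, M. Ratz, R. Schieren and P.K.S. Vaudrevange, Nucl. Phys. {\bf B847}, 325 (2011).
\item M.W. Goodman and E. Witten, Nucl. Phys. {\bf B271}, 21 (1986).
\item M. Fallbacher, M. Ratz and P.K.S. Vaudrevange, Phys. Lett. {\bf B705}, 503 (2011).
\item M.-C. Chen, X.-G. Liu, M. Ratz and A. Stewart, arXiv:2611.20386.
\item K. Harigaya, M. Ibe and M. Suzuki, JHEP {\bf 09}, 155 (2015), arXiv:1505.05024.
\item G. Kempf and L. Ness, Lecture Notes in Math. {\bf 732}, 233 (1979); M.A. Luty and W. Taylor, hep-th/9506098.
\item D. Luna, Bull. Soc. Math. France, M\'emoire {\bf 33}, 81 (1973). For its use in supersymmetric gauge theories see G. Dotti, hep-th/0006188.
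\end{enumerate}

\end{document}
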